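\documentclass[sigconf,nonacm]{acmart}

\newcommand{\reals}{\mathbb{R}}
\newcommand{\mesh}{\mathbb{M}}
\newcommand{\tree}{\mathsf{T}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\header}[1]{\smallskip\noindent\textbf{#1}}

\begin{document}

\title{Flow Routing on a Terrain in Chronological Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rain that falls on a terrain runs downhill, collects in depressions, and spills from those that are full. A \emph{terrain-flow query} specifies a rain distribution $R$, which may change $k$ times, and asks for the flow along every edge as a function of time. Lowe, Svendsen, Agarwal, and Arge showed that a terrain with $n$ vertices and $\rho$ sinks can be preprocessed in $O(n\log n)$ time into a linear-size data structure that answers such a query in $O(\rho k+|\phi|\log n)$ time beyond reading $R$. Here $|\phi|$ is the total complexity of the non-zero flow-rate functions.

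We give a simpler proof of this theorem. We follow the water in time, contract whatever is submerged, and restore conservation of flow by pushing excess downhill. Every update of an edge is a breakpoint of the output, which essentially completes the analysis. The algorithm needs only two binary heaps and a union-find structure. It also runs in $O((|R|+|\phi|)\log n)$ time, regardless of $\rho$.
\end{abstract}

\maketitle

\section{Introduction}

Predicting where rain water goes is a basic task in terrain analysis. The task is difficult because depressions interact. Once a depression is full it passes its water to a neighbor, which creates new streams and makes other depressions fill sooner.

We consider a triangulated terrain $\Sigma$ with $n$ vertices on which water moves along edges. In the single-flow-direction (SFD) model a vertex sends its water down one edge, and in the multiflow-direction (MFD) model it divides the water among its downward edges. We treat the following problem in both models.
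\begin{itemize}
\item \textit{Terrain-flow query}: for a time-varying rain distribution $R$, report the flow-rate function of each edge of $\Sigma$ that ever carries water.
\end{itemize}

\header{Related work.}
Liu and Snoeyink~\cite{LS05} determined how basins fill and spill when the water from each point follows a single path. Arge et al.~\cite{ARZ10} computed flooding times I/O-efficiently under uniform rain. Flood queries for a given rain distribution were studied by Rav et al.~\cite{RLA17} in the SFD model and by Lowe and Agarwal~\cite{LA19} in the MFD model.

Terrain-flow queries were introduced by Lowe, Svendsen, Agarwal, and Arge~\cite{LSAA20}. Their central result, Theorem~3.2, is the bound $O(\rho k+|\phi|\log n)$ stated in the abstract. (There is a journal version~\cite{ALSA23}; our comparisons refer to~\cite{LSAA20}.) Their algorithm sweeps the terrain from top to bottom and carries entire functions of time. At a saddle it has to find out which side fills first, before it has seen the interior of either side. For this purpose it keeps, for every breakpoint in time, the edges that cross the sweep plane in merge-tree order, with prefix sums of both rates and volumes. It splits these structures at each saddle, computes provisional ``pseudo'' rates, searches backward in time for the first spill, and then corrects the rates. We know of no proof by a different method.

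\header{Our results.}
We answer a terrain-flow query in
\[
O\bigl(|R|+\min\{\rho k,\,|R|\log n\}+|\phi|\log n\bigr)
\]
time, with the same preprocessing time and space. The term $|R|$ is the cost of reading the query. The proof in~\cite{LSAA20} also pays it, when it sums the rain over the depressions, although the final bound there omits it. It cannot be avoided, since the rain on every vertex of a spilling depression affects the answer. We thus recover their theorem, and for $|R|=O(|\phi|)$ we remove its term $\rho k$.

We sweep in time instead of height. Then lakes only merge, so nothing is ever split, and the side that fills first is simply the one whose event comes first. The state is one number per edge and one \emph{excess} per block of vertices. Excess is additive, so merging two blocks takes one addition, and a vertex that goes under water takes no work at all. Spills and changes of rain are handled by the same push operation.

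The ingredients are classical. Simulating spills chronologically with a priority queue and union-find goes back to the single-path setting~\cite{LS05,ARZ10}. Visiting vertices from high to low is the usual way to accumulate flow~\cite{ATV01}. Excess and push are borrowed from maximum-flow algorithms~\cite{GT88}, and recomputing only the values that change, in topological order, from incremental evaluation~\cite{RTD83}. Our contribution is to combine them so that divided flows and varying rain can be charged to the output.

\section{Preliminaries \& Models}

We use the model of~\cite{LA19,LSAA20}. Arithmetic operations on reals take unit time.

\subsection{Geometric Preliminaries}

\header{Terrains.}
A terrain $\Sigma=(\mesh,h)$ consists of a triangulation $\mesh$ of $\reals^2$ with $n$ vertices and a continuous height function $h$ that is linear on each face and tends to $+\infty$ at infinity. No two vertices have the same height. We write an edge as $(v,w)$ with $h(v)>h(w)$ and regard it as directed downward. A vertex with no outgoing edge is a \emph{sink}.

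\header{Depressions.}
A \emph{depression} $\alpha$ is a connected component of a set $\{h<\ell\}$, and its volume is $\Vol(\alpha)=\int_\alpha(\ell-h)$. It contains all lower neighbors of its vertices. A vertex $v$ \emph{delimits} the components of $\{h<h(v)\}$ that contain its lower neighbors. Let $\Vol(v)$ be their total volume, which is $0$ only for a sink. A vertex that delimits more than one depression is a \emph{negative saddle}. As in~\cite{LSAA20}, we assume that it delimits exactly two; multiple saddles can be unfolded~\cite{EHZ01}.

\header{Merge tree.}
The \emph{merge tree} $\tree$ records how depressions unite as $\ell$ grows. It is a binary tree whose leaves are the $\rho$ sinks and whose internal nodes are the negative saddles. We call only these vertices \emph{nodes}. The \emph{maximal depression} $\alpha_c$ of a node $c$ is the depression that contains $c$ and is delimited by the parent of $c$. For the root it is $\reals^2$, with infinite volume. For a vertex $w$, let $\mu(w)$ be the lowest node $c$ with $w\in\alpha_c$. In particular, $\mu(c)=c$.

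An upward sweep computes $\tree$ and $\mu$ in $O(n\log n)$ time~\cite{CSA03}. It also yields all values $\Vol(v)$ and $\Vol(\alpha_c)$. Indeed, the volume of a growing depression is a sum of one piecewise-cubic function of $\ell$ per triangle, and passing a vertex alters only the terms of its incident triangles.

\subsection{Flooding Model}

\header{Rain distribution.}
Rain falls on a vertex $v$ at rate $R(v,t)\ge0$. The rates change only at times $0=t_0<\dots<t_k$ and vanish for $t\ge t_k$. The query lists the changes at each $t_i$, and $|R|$ is the total length of these lists. (Lists of the non-zero rates can be converted to this form in linear time.) For a set $X$ of vertices, put $R(X,t)=\sum_{v\in X}R(v,t)$.

\header{Flooding.}
A depression retains the water that enters it until this water amounts to its volume. From then on it is \emph{full}. A vertex $v$ is \emph{flooded} from the time $\tau_v$ at which all depressions it delimits are full, so sinks are flooded from the start. Water is stored from the bottom up: everything inside a full depression is flooded or full.

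A node $c$ is \emph{active} if it is flooded and $\alpha_c$ is not full. The flooded vertices of $\alpha_c$ then form a single \emph{lake}, denoted by $B_c$, whose volume grows at the rate at which water reaches $B_c$. For any node $c$, let $W_c(t)$ be $0$ while $c$ is unflooded, and afterwards the volume of water held by $\alpha_c$. Then
\begin{equation}\label{eq:flooded}
w\text{ is flooded at time }t\iff W_{\mu(w)}(t)\ge\Vol(w).
\end{equation}

\header{Flow rates.}
An unflooded vertex $v$ divides its water among its outgoing edges according to given weights $\lambda(v,w,t)\ge0$ that sum to $1$. The weights change only when $v$ is a negative saddle and one of its two depressions becomes full. The edges into that depression then get weight $0$, and the remaining weights are rescaled to sum to $1$. If the remaining weights were all $0$, as can happen in the SFD model, they are replaced by a prescribed distribution on the same edges.

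For an unflooded vertex $v$, let $B_v$ consist of $v$ and the vertices of the full depression that $v$ delimits, if there is one. All water that reaches $B_v$ leaves through $v$:
\begin{equation}\label{eq:flow}
\begin{split}
\phi_v(t)&=R(B_v,t)+\sum_{e\text{ enters }B_v}\phi_e(t),\\
\phi_{(v,w)}(t)&=\lambda(v,w,t)\,\phi_v(t).
\end{split}
\end{equation}
This combines the rules of~\cite{LSAA20} for ordinary vertices and for spilling saddles. Their saddle rule adds two terms. One is the share of $v$'s inflow that is meant for the non-full side. The other is the spill rate, which consists of the remaining share and all other water reaching the full side. The sum is \eqref{eq:flow}.

The functions $\phi_v$ and $\phi_{(v,w)}$ are defined for $t<\tau_v$. An edge thus keeps its flow rate when only its lower end is under water, as the fill-rate formula of~\cite{LSAA20} requires. We let $|\phi|$ be the total number of constant pieces in the non-zero flow-rate functions. The analysis in~\cite{LSAA20} treats every vertex on which rain falls as carrying flow, and accordingly a sink on which rain falls counts as one piece.

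\section{Terrain-flow Query}

The data structure consists of $\tree$, $\mu$, the volumes, and for each vertex the list of its outgoing edges of positive weight. A negative saddle has three such lists, one for each possible set of weights. This takes $O(n)$ space and $O(n\log n)$ time. We first restate the model as an invariant, then maintain the invariant over time, and finally bound the work.

\subsection{Blocks and Excess}

Fix a time $t$. The \emph{blocks} are the lakes $B_c$ of the active nodes and the sets $B_v$ of the unflooded vertices. We call $u$ the \emph{owner} of $B_u$.

\begin{lemma}\label{lem:blocks}
The blocks partition the vertices. The block of a flooded vertex $w$ is owned by the first node $c$ on the path from $\mu(w)$ to the root for which $\alpha_c$ is not full. An edge between two blocks starts at an unflooded vertex $v$, and it ends in a lake or in a block whose owner is lower than $v$.
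\end{lemma}

\begin{proof}
An unflooded vertex lies only in its own block. Let $w$ be flooded, so that $\mu(w)$ is flooded too. If $c$ is flooded, then it is active and $w\in B_c$. Otherwise $c\ne\mu(w)$, so the path reaches $c$ from a full depression, and again $w\in B_c$. Conversely, if $w\in B_u$, then $u$ lies on the path, $\alpha_u$ is not full, and the maximal depressions earlier on the path are full. Hence $u=c$.

The lower neighbors of a flooded vertex are flooded and lie in every depression that contains it, so they belong to its block. An edge $(v,w)$ between two blocks therefore has $v$ unflooded. Suppose that $w\in B_u$ with $u\ne v$ unflooded. Either $w=u$, or $w$ lies in a full component of $\{h<h(u)\}$, which cannot contain its unflooded neighbor $v$. In both cases $h(u)<h(v)$.
\end{proof}

Given a number $x_e$ for each edge, the \emph{excess} of a vertex set $X$ is
\[
\ex(X)=R(X,t)+\sum_{e\text{ enters }X}x_e-\sum_{e\text{ leaves }X}x_e .
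\]
Excess is additive over disjoint sets, and it does not depend on the values of edges inside $X$. We say that $x$ is \emph{balanced} if, for every unflooded vertex $v$,
\begin{itemize}
\item[(B1)] the values on the edges leaving $B_v$ are a common multiple of their weights $\lambda(v,\cdot,t)$, and
\item[(B2)] $\ex(B_v)=0$.
\end{itemize}

\begin{lemma}\label{lem:balanced}
If $x$ is balanced, then $x_e=\phi_e(t)$ for every edge $e$ between two blocks, and $W_c$ grows at rate $\ex(B_c)$ for every active node $c$.
\end{lemma}

\begin{proof}
The weights of the edges leaving $B_v$ sum to $1$, so (B1) and (B2) say that $x$ obeys \eqref{eq:flow} on these edges. By Lemma~\ref{lem:blocks}, the edges entering $B_v$ start at higher unflooded vertices. The first claim follows by induction from the top down. No edge leaves a lake, so its excess is the rate at which water reaches it.
\end{proof}

Blocks change in only two ways, and both are merges. First, a vertex $v$ that is not a node may become flooded, and then $\{v\}$ joins the lake of $\mu(v)$. If $x$ is balanced, then $\ex(\{v\})=0$, so $x$ stays balanced and the lake keeps its excess. \emph{The algorithm can therefore ignore this change.} Second, a maximal depression $\alpha_c$ may become full, and then $B_c$ joins the block of the parent of $c$.

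\subsection{The Algorithm}

An \emph{event} is a time at which the rain changes or a maximal depression becomes full. We process the events in order, up to and including $t_k$, and maintain:
\begin{itemize}
\item the values $x_e$, and the excess of each block, stored at its owner;
\item for each node $c$, the linear pieces of $W_c$ so far;
\item a heap of the active nodes with positive excess, keyed by the time at which $W_c$ would reach $\Vol(\alpha_c)$ at its present slope;
\item a union-find structure on the nodes, in which $c$ is united with its parent when $\alpha_c$ is full, and each set records its highest node.
\end{itemize}
Initially all values are $0$ and the sinks are active. The next event is the earlier of the next $t_i$ and the smallest key.

To find the block of a vertex $w$, test \eqref{eq:flooded}. If $w$ is unflooded, it is the owner. Otherwise, by Lemma~\ref{lem:blocks}, the owner is the highest node in the set of $\mu(w)$. We implement union by relabeling the smaller set, so that a find takes $O(1)$ time and $f$ unions take $O(f\log n)$ time~\cite{AHU74}. Locating a block thus takes $O(1)$ time.

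An event at time $t$ is processed in four steps.

\header{1. Merge.}
Take in turn each active node $c$ with $W_c(t)=\Vol(\alpha_c)$, and let $s$ be its parent. Deactivate $c$, keep $W_c$ constant from now on, unite $c$ with $s$, and add the excess of $c$ to that of $s$. If the other depression of $s$ is already marked full, make $s$ active with $W_s(t)=\Vol(s)$. Otherwise mark $\alpha_c$ full, switch $s$ to its new weights, and report the rate $0$ for the edges from $s$ into $\alpha_c$ that were carrying water.

\header{2. Rain.}
If $t$ is some $t_i$, add each listed change to the excess of the block that contains its vertex.

\header{3. Push.}
While some unflooded vertex has a block of non-zero excess, let $v$ be the highest one and let $\delta$ be that excess, which may be negative. For each edge $(v,w)$ of positive weight, add $\lambda(v,w,t)\,\delta$ to $x_{(v,w)}$ and to the excess of the block of $w$, and report the new value of $x_{(v,w)}$. Then set the excess of $B_v$ to $0$.

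\header{4. Reschedule.}
For each active node $c$ that is new or whose excess was modified, begin a new piece of $W_c$ with slope $\ex(B_c)$, and update its heap entry.

\smallskip
After the last event, we end each reported function $\phi_{(v,w)}$ at $\tau_v$. To obtain these times, we sort the vertices that were pushed by $\mu(v)$ and height, and apply \eqref{eq:flooded} in one scan of each relevant function $W_c$.

\begin{lemma}\label{lem:correct}
After each event $x$ is balanced, and it remains so until the next one. No vertex is pushed twice during one event.
\end{lemma}

\begin{proof}
Before the rain starts, $x=0$ is balanced. Suppose that $x$ is balanced just before an event. Steps 1 and 2 keep the stored excesses correct, by additivity. They also preserve (B1). The only case to check is a saddle $s$ that switches weights. The edges that still leave $B_s$ are those into its other depression, and their old weights are a multiple, possibly zero, of the new ones.

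A push at $v$ preserves (B1), keeps the stored excesses correct, and establishes (B2) at $v$. By Lemma~\ref{lem:blocks}, the other blocks it affects are lakes or have lower owners. Vertices are therefore pushed in strictly decreasing order of height, and Step 3 ends with $x$ balanced.

Until the next event the rain and the weights are constant, and the only changes of blocks are those that can be ignored. So $x$ stays balanced. By Lemma~\ref{lem:balanced} the slopes set in Step 4 are the true ones, and hence the next event is identified correctly.
\end{proof}

The output is therefore correct. An edge with an unflooded upper end either joins two blocks, and is covered by Lemma~\ref{lem:balanced}, or leads from a saddle into its full depression, and has had rate $0$ since Step 1 handled that depression.

\subsection{Running Time}

Let $p$ be the total number of edge updates in Step 3, and let $f$ be the total number of merges in Step 1.

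\begin{lemma}\label{lem:count}
$p\le|\phi|$ and $f\le2|\phi|$.
\end{lemma}

\begin{proof}
An edge $e$ that is updated at time $t$ is updated only once at that time, and by a non-zero amount. It joins two blocks at time $t$, and also just before $t$, since blocks only merge. Its old and new values are thus true flow rates, so a piece of the non-zero function $\phi_e$ begins at $t$.

The nodes $c$ with $\alpha_c$ full form a binary forest whose leaves are sinks, so $f$ is at most twice the number of these sinks. Each of them has received water, as rain or along an incoming edge, and so accounts for a piece of its own.
\end{proof}

Apart from the heap operations, Steps 1, 2, and 4 take $O(|R|+p+f\log n+|\phi|)$ time. The last term pays for the zero reports. By (B1), the positive-weight edges of a saddle are all zero or all non-zero, and we scan them only in the latter case, once per saddle.

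Step 3 uses a second heap, ordered by height. It starts with those unflooded owners touched in Steps 1 and 2 whose net excess is non-zero. An unflooded owner is also inserted, if absent, when an edge into its block is updated. An entry whose excess has returned to $0$ is discarded. Every entry is either pushed or receives an edge update, so there are at most $2p$ entries in total, and Step 3 takes $O(p\log n)$ time.

The heap of active nodes has at most $\rho$ entries. If an event changes $m$ of them, we update them one by one or rebuild the heap, whichever is cheaper, in $O(\min\{\rho,m\log n\})$ time. Each change is caused by a merge, an edge update, or a change of rain, and changes of rain occur at only $k+1$ events. The total is
\[
O\bigl((p+f)\log n+\min\{\rho k,\,|R|\log n\}\bigr).
\]

Computing the times $\tau_v$ takes $O(p\log n)$ time for sorting and $O(|R|+p+f)$ time for scanning. Finally, the working arrays are initialized during preprocessing, and after each query we undo our writes to them. Applying Lemma~\ref{lem:count}, we arrive at the following.

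\begin{theorem}\label{thm:main}
A terrain with $n$ vertices and $\rho$ sinks can be preprocessed in $O(n\log n)$ time into a data structure of size $O(n)$ that answers the terrain-flow query for any rain distribution $R$ with $k$ changes in
\[
O\bigl(|R|+\min\{\rho k,\,|R|\log n\}+|\phi|\log n\bigr)
\]
time, where $|\phi|$ is the total complexity of the non-zero flow-rate functions. In particular, the time beyond reading $R$ is $O(\rho k+|\phi|\log n)$.
\end{theorem}

The piece counted for a sink on which rain falls is used only to bound $f$. It is not needed for the bound $O((|R|+|\phi|)\log n)$, because there are at most $|R|$ such sinks. Nor is it needed when water actually passes through every saddle that has a full depression, as in the description of a spill in~\cite{LSAA20}, because both merges at a saddle can then be charged to an outgoing edge.

\section{Conclusion}

We have shown that terrain-flow queries can be answered in output-sensitive time by a direct simulation, whose correctness rests on the additivity of excess. The simulation also leaves behind the functions $W_c$, from which \eqref{eq:flooded} gives the flood time of any vertex by one binary search.

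We have not addressed the other results of~\cite{LSAA20}, on external memory, single-edge queries, and 2D channels. A sweep by height accesses the terrain in a fixed order, which suits external memory, whereas our accesses depend on the rain. It would be interesting to know whether the chronological method can be made I/O-efficient.

\end{document}
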